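\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{itemsep=0pt,label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\bW}{\mathbf W}
\newcommand{\bE}{\mathbf E}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathsf L}
\newcommand{\eps}{\varepsilon}

\title{High genus Hurwitz numbers with any number of profiles\\ via genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

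\begin{document}
\maketitle

\begin{abstract}
We count, up to a factor $e^{o(n)}$, the connected covers of the sphere of degree $n$ and genus $g$ with any fixed number of prescribed ramification profiles, for every positive value of $g/n$. The profiles have bounded parts, and for the lower bound we assume that there are linearly many simple branch points and linearly many parts equal to one. The answer is a formula in the Hurwitz numbers of genus zero. The proof uses no integrable hierarchy: it combines Jucys--Murphy elements, the Wiener--Hopf factorization and the positivity of $\psi$ classes.
\end{abstract}

\section{Introduction}

Hurwitz asked how many connected covers of the sphere have a prescribed ramification profile over each of finitely many points. When all profiles but one or two are simple, the problem is tied to the moduli space of curves~\cite{ELSV} and to the Toda hierarchy~\cite{Ok}. With three or more general profiles the Toda equations no longer apply. The main tool is then the character formula of Frobenius, which does not separate the connected covers from the others.

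Here we let the genus $g$ go to infinity. For fixed degree $n$ the asymptotics are known, for any number of profiles~\cite{DYZ,DHR,ALR,Li}. Louf and Teyssier~\cite{LT} showed that for two profiles the same formula holds as long as $2g/n-\ln n\to\infty$. In these results, as in the work of Liebeck and Shalev on Fuchsian groups~\cite{LS}, the two one-dimensional characters give the main term.

The regime where $g$ is proportional to $n$ is the one in which random surfaces have hyperbolic local limits, and it is harder. Budzinski and Louf~\cite{BL1} proved that the number of triangulations is then $n^{2g}e^{nf(g/n)+o(n)}$, and they later studied bipartite maps~\cite{BL2}. Both works use recurrences that come from integrable hierarchies. True equivalents have been obtained for models with a linear recurrence~\cite{EFLW,BarLou}. Chapuy, Louf and Walsh~\cite{CLW} showed that in this regime the character sum for simple Hurwitz numbers is dominated by very disconnected covers, and they asked for the analogue of~\cite{BL1} for connected covers.

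We obtain this analogue for any number $k$ of profiles and every ratio $g/n$. Fix $k,d\geq1$. A \emph{weight} $p$ consists of a number $\beta>0$, given to each simple branch point, and numbers $p_{j,a}>0$, given to each part $a\leq d$ of the $j$-th profile. The product of the weights of all the parts of $\bmu=(\mu^1,\dots,\mu^k)$ is denoted by $p_{\bmu}$. The Hurwitz numbers of genus zero define Laurent series $T_0,\dots,T_k$ with a common minimum $h_*$ (Section~\ref{s:action}). If $z_j(h)$ is the largest positive solution of $T_j(z)=h$, we set
\begin{equation}\label{eq:A}
Y(h)=\sum_{j=1}^k\ln z_j(h)-(k-2)\ln z_0(h)-\beta h,\qquad A(p)=\int_{h_*}^\infty \max(Y(h),0)\,dh .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\eps>0$. Consider genera $\eps n\leq g\leq n/\eps$ and partitions $\mu^1,\dots,\mu^k$ of $n$ with parts at most $d$. Assume that each $\mu^j$ has at least $\eps n$ parts equal to $1$, and that the number $r$ of simple branch points is at least $\eps n$. Then, uniformly as $n\to\infty$, the connected Hurwitz numbers (normalized in Section~\ref{s:hurwitz}) satisfy
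\[
H_g(\bmu)=(2g)!\;e^{o(n)}\inf_{p\,:\,A(p)>0}\frac{A(p)^{2-2g}}{\beta^r\,p_{\bmu}} .
\]
The infimum is $e^{O(n)}$. The upper bound holds without the assumptions on $r\geq0$ and on the parts equal to $1$.
\end{theorem}

Thus $H_g(\bmu)=n^{2g}e^{nf+o(n)}$, where $f$ is a continuous function of $g/n$ and of the frequencies of the parts. The case $d=1$ is the question of~\cite{CLW}, and $k=2$ gives double Hurwitz numbers in linear genus. Theorem~\ref{thm:main} is deduced from the following statement, which has no restriction on the weight.

\begin{theorem}\label{thm:series}
Let $F_g(p)=\sum_{\bmu}H_g(\bmu)\beta^rp_{\bmu}$, summed over all degrees. For every weight $p$,
\[
\lim_{g\to\infty}\Big(\frac{F_g(p)}{(2g)!}\Big)^{1/2g}=\frac1{A(p)}\in(0,\infty].
\]
\end{theorem}

For simple Hurwitz numbers, growth of this form was predicted by Mari\~no, Schiappa and Weiss~\cite{MSW}, who call $A$ the instanton action. Series like the $T_j$ appear in the study of dually weighted planar graphs by Kazakov, Staudacher and Wynter~\cite{KSW}. We know no closed form for them in general, and the proof needs none.

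Our estimate is coarser than the equivalent of~\cite{LT}. We also prove no lower bound for exact profiles with $r=0$, where $H_g(\bmu)$ can vanish. By the continuity of $f$, the upper bound is attained by profiles arbitrarily close to these.

\paragraph*{AI use statement} This paper was written by an AI system.

\section{Definitions}

Throughout, $K$ and $c$ denote positive constants that may depend on the fixed data.

\subsection{Hurwitz numbers}\label{s:hurwitz}

For partitions $\mu^1,\dots,\mu^k$ of $n$, let $r=2g-2+2n-\sum_j(n-\ell(\mu^j))$. We define $n!\,r!\,H_g(\bmu)$ to be the number of factorizations
\[
\sigma_1\cdots\sigma_k\,\tau_1\cdots\tau_r=\Id
\]
in $\mathfrak S_n$ such that $\sigma_j$ has cycle type $\mu^j$, the $\tau_i$ are transpositions, and all the factors together act transitively. The elements of $\{1,\dots,n\}$ are called sheets.

\begin{remark}
In~\cite{LT} there is no division by $n!\,r!$, and the transpositions alone are required to act transitively.
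\end{remark}

\subsection{The action}\label{s:action}

We add a profile with index $j=0$, and treat $p_{j,a}$ as an indeterminate for all $0\leq j\leq k$ and $a\geq1$. We write $\partial_{j,a}=\partial/\partial p_{j,a}$. Once all derivatives have been taken, the $p_{j,a}$ with $j\geq1$ and $a\leq d$ receive their positive values, $p_{0,1}$ is set to $1$, and the others are set to $0$. With this convention,
\[
W_j(a)=a\,\partial_{j,a}F_0,\qquad T_j(z)=\sum_{a\geq1}p_{j,a}z^a+\sum_{a\geq1}W_j(a)z^{-a}\qquad(0\leq j\leq k).
\]
We will see that $h_*=\inf_{z>0}T_j(z)$ does not depend on $j$. If it is finite, $Y$ and $A$ are given by~\eqref{eq:A}. Otherwise $A=0$. We will also see that when $A>0$, the function $Y$ is positive exactly on an interval $(h_*,h_1)$. We then put
\[
S(h)=\int_{h_*}^hY,\qquad\text{so that }A=S(h_1).
\]
Finally, $q\cdot p$ is the weight obtained by replacing $p_{1,a}$ by $q^ap_{1,a}$. This multiplies the weight of a cover of degree $n$ by $q^n$.

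\subsection{Series with a marked sheet}

Let $J_s=\sum_{s'<s}(s'\,s)$ be the Jucys--Murphy elements. They commute, their symmetric functions are central, and their sum is the sum of all transpositions. Let $\hbar,x,y$ be formal variables, and set
\[
G(w)=e^{\beta w}\Big(1+\frac{\hbar x}{1-xw}\Big),\qquad 
P_j=\sum_{\sigma\in\mathfrak S_n}\hbar^{n-\ell(\sigma)}\Big(\prod_{\text{cycles }c\text{ of }\sigma}p_{j,|c|}\Big)\sigma .
\]
Let $P_j^i$ be the part of $P_j$ in which the cycle through $n$ has length $i$, with the factor $p_{j,i}$ of that cycle removed. For $m\geq0$ and $\bi=(i_0,\dots,i_k)\in\mathbb Z_{\geq1}^{k+1}$, define
\begin{align*}
Z&=\sum_{n\geq0}\frac{(y\hbar^{-2})^n}{n!}\,[\Id]\,P_0\cdots P_k\prod_{s\leq n}G(\hbar J_s),\qquad\cF=\ln Z,\qquad \bW_j(a)=\hbar^2a\,\partial_{j,a}\cF,\\
u_m(\bi)&=\frac1Z\sum_{n\geq1}\frac{(y\hbar^{-2})^{n-1}}{(n-1)!}\,[\Id]\,(\hbar J_n)^mP_0^{i_0}\cdots P_k^{i_k}\prod_{s<n}G(\hbar J_s).
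\end{align*}
A term of these sums is a factorization of the identity, together with the set of sheets $s$ at which the fraction in $G$ was chosen. This structure splits over orbits. By the exponential formula, $\cF$ and $u_m(\bi)$ therefore count transitive terms and have nonnegative coefficients. By the Riemann--Hurwitz formula, the power of $\hbar$ in $\hbar^2\cF$ and in $u_m$ is twice the genus plus the number of chosen sheets. At $x=0$ and $y=1$ we have $\cF=\sum_g\hbar^{2g-2}F_g$.

Let $\cJ$ be the shift $u_m\mapsto u_{m+1}$. Let $\sL$ be summation over $\bi$ with weight $\prod_jp_{j,i_j}$, and let $\sL'$ be the same summation over $i_1,\dots,i_k$ only. With $\one=(1,\dots,1)$, we set
\[
u=\sum_{m\geq0}x^{m+1}u_m,\qquad N_m=u_m(\one),\qquad \bN=u(\one),\qquad \bC=y\,\sL e^{\beta\cJ}u .
\]
The definitions give
\begin{equation}\label{eq:initial}
u_0(1,\dots,1,i,1,\dots,1)=1_{i=1},\qquad \bW_0=y\,\sL'G(\cJ)u_0 .
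\end{equation}

For $\alpha=(\gamma,n,M)$, the coefficient of $\hbar^\gamma y^nx^M$ in a series $X$ is denoted by $X_\alpha$, and $\preceq$ is the coefficientwise order. We write $\bn=y\partial_y$ and $\mm=x\partial_x$, and $\Sigma$ for the substitution $x\mapsto x/(1-\hbar x)$. If $X\succeq0$, then $(\Sigma-1)X\succeq\hbar x\,\mm X$.

\subsection{Random walks on the half-line}

Let $T(w)=\sum_{a\leq d}c_aw^a$, with $c_a\geq0$, $c_0=0$ and $c_{-1},c_1,c_d>0$. It acts on sequences indexed by $i\geq1$ through $(Tv)(i)=\sum_{a>-i}c_av(i+a)$. We use the following classical facts \cite[Chapters XII and XVIII]{Feller}, \cite[Chapter IV]{Spitzer}.

First, $\sup_mT^m(1,1)^{1/m}=\inf_{w>0}T(w)=:h_*$. Next, let $h\geq h_*$, and let $z=z(h)$ be the largest positive solution of $T(z)=h$. The walk with step law $c_az^a/h$ has nonnegative drift, and its Wiener--Hopf factorization reads
\[
h-T(w)=\kappa\,(1-\chi_+(w))(1-\chi_-(w)),\qquad |w|\geq z .
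\]
Here $\kappa>0$, $\chi_+$ is a polynomial of degree $d$, and $\chi_-$ is a series in $1/w$. Both have nonnegative coefficients and no constant term, and $\chi_+(z)=1\geq\chi_-(z)$. With $U_\pm(l)=[w^{\pm l}](1-\chi_\pm)^{-1}$, the Green function is
\[
\mathcal G(i,i'):=\sum_mh^{-m-1}T^m(i,i')=\frac1\kappa\sum_{l=1}^{\min(i,i')}U_-(i-l)\,U_+(i'-l).
\]
In particular $\kappa=1/\mathcal G(1,1)$ increases with $h$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item We have $\kappa\geq c_az^a$ for $1\leq a\leq d$.
\item If $v\geq0$ and $Tv\leq hv$, then $v(i)=O(iz^i)$.
\item Let $h_0\geq h_*$. The function $\Lambda=\kappa/z$ extends holomorphically near $h_0$. There are $\rho>z(h_0)$ and functions $e_i(h)=O(\rho^{-i})$, holomorphic near $h_0$, such that
\[
\sum_{i\geq1}c_iv(i)-\Lambda v(1)=\sum_{i\geq1}e_i\cdot\big((h-T)v\big)(i)\qquad\text{whenever }\sum_i|v(i)|\rho^{-i}<\infty .
\]
\item The function $\ln\kappa$ is convex in $\ln z$. At fixed $z$ it is nondecreasing in each $c_a$.
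\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparing coefficients gives $c_a\leq\kappa\,[w^a]\chi_+$, and $\chi_+(z)=1$.

(b) The numbers $U_\pm(l)z^{\pm l}$ are renewal probabilities. The ascending ones are bounded below, because the renewal law has bounded support and charges $1$. Hence $\mathcal G(1,i)\geq cz^{-i}$ and $\mathcal G(i,i)\leq i/\kappa$. Stopping at the first visit to $i$ gives $v(1)\geq v(i)\mathcal G(1,i)/\mathcal G(i,i)$.

(c) Write $1-\chi_+=(1-w/z)Q(w)$. Since $[w]\chi_+>0$, at $h=h_0$ the polynomial $Q$ has no zero in some disc $|w|\leq\rho$ with $\rho>z(h_0)$. Its zeros are the $d-1$ zeros of $h-T$ outside that disc. So $Q$ extends holomorphically in $h$, and so do $\Lambda=c_d/[w^{d-1}]Q$ and $e_i=[w^i]Q^{-1}$. The only term of positive degree in $(h-T)/Q$ is $-\Lambda w$. This is the stated identity when $v$ is supported at one point, and the general case follows by absolute convergence.

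(d) Let $\Delta_L$ be the determinant of $h-T$ restricted to $\{1,\dots,L\}$. By Cramer's rule, $\Delta_{L-1}/\Delta_L\to\mathcal G(1,1)$, so $\kappa=\lim\Delta_L^{1/L}$. Conjugate by $\mathrm{diag}(z^i)$ and write $h=\sum c_az^a$. The matrix-tree theorem gives $\Delta_L=\sum_\pi\prod_ic_{\pi(i)-i}z^{\pi(i)-i}$, summed over the maps $\pi:\{1,\dots,L\}\to\mathbb Z$ without cycles. Both claims follow.
\end{proof}

\section{Strategy of proof}

Theorem~\ref{thm:series} rests on two estimates.

\begin{proposition}\label{prop:upper}
Assume $A>0$. For $h\in(h_*,h_1)$ and $0<s<S(h)$, we have $\sum_\alpha\bN_\alpha h^{-M}s^\gamma/\gamma!<\infty$. In particular, $\limsup_g(F_g/(2g)!)^{1/2g}\leq1/A$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Assume $A>0$. Then $\liminf_g(F_g/(2g)!)^{1/2g}\geq1/A$.
\end{proposition}

Here is an informal account of where $Y$ comes from. Multiplication by $J_n$ makes the length of the marked cycle of $\sigma_j$ perform, to leading order, the walk $T_j$. This holds for every $j$. When $m$ is large, Lemma~\ref{lem:walk}(c) then gives the ratio of $\bC$ to $\bN$. An exact identity gives the ratio of $\Sigma\bC$ to $\bN$. Together they say that, at $x=1/h$, the operator $\Sigma$ multiplies the terms of high genus by $e^{Y(h)}$. If these terms grow like $\gamma!\,\hat S(h)^{-\gamma}$, this means $\hat S'=Y$.

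The difficulty is that the terms with bounded $m$ might dominate instead. They would give a nonnegative solution of the linearized equations of genus zero. We exclude such a solution by an inequality from the geometry of curves (Lemma~\ref{lem:psi} and Proposition~\ref{prop:liouville}). This step is what allows every ratio $g/n$, however small.

Section~\ref{s:exact} contains the exact relations, and Section~\ref{s:zero} treats genus zero. Proposition~\ref{prop:upper} is proved in Section~\ref{s:upper}. Proposition~\ref{prop:lower} and the two theorems are proved in Section~\ref{s:lower}.

\section{Identities and inequalities}\label{s:exact}

\subsection{Two identities}

The first identity is a marked form of the cut-and-join equation~\cite{GJ}. The operator on its right side is the Lax operator of Nazarov and Sklyanin~\cite{NS}, conjugated by $Z$.

\begin{lemma}
For each $j$, displaying only the coordinate $i=i_j$,
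\begin{equation}\label{eq:lax}
u_{m+1}(i)=\sum_{a\geq1}p_{j,a}\,u_m(i+a)+\sum_{1\leq a<i}\big(\bW_j(a)+\hbar^2a\,\partial_{j,a}\big)u_m(i-a).
\end{equation}
\end{lemma}

\begin{proof}
Each $P_l^{i_l}$ commutes with $\mathfrak S_{n-1}$, and hence with $J_n$. So we may let $J_n$ act on $P_j^i$. If the cycle of $\sigma$ through $n$ has length $i+a$, exactly one transposition $(s\,n)$ cuts it to length $i$. If it has length $i-a$, then $s$ must lie in another cycle, of length $a$. Therefore
\[
\hbar J_nP_j^i=\sum_ap_{j,a}P_j^{i+a}+\sum_{a<i}\hbar^2a\,\partial_{j,a}P_j^{i-a}.
\]
It remains to divide by $Z$.
\end{proof}

\begin{lemma}
We have
\begin{equation}\label{eq:shift}
\bN=x\exp\big((\Sigma-1)\cF\big)\qquad\text{and}\qquad\bN=x+x\,\bN\cdot\Sigma\bC .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=1/x$, so that $\Sigma$ is $h\mapsto h-\hbar$. Let
\[
D(h)=\prod_{s\leq n}\frac{h+\hbar-\hbar J_s}{h-\hbar J_s}.
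\]
Kerov's formulas for the transition and cotransition measures~\cite{Kerov,Biane} say that, for $X$ central in $\mathbb C\mathfrak S_n$,
\[
[\Id]\frac X{h-\hbar J_{n+1}}=[\Id]\,X\frac{D(h-\hbar)}{hD(h)},\qquad
\hbar^2n\,[\Id]\frac X{h-\hbar J_n}=[\Id]\,X\Big(h-\frac{hD(h)}{D(h-\hbar)}\Big).
\]
The series $Z=Z(h)$ depends on $h$ only through the factor $D(h)$. The first formula gives $\bN=Z(h-\hbar)/(hZ(h))$. Since $e^{\beta w}/(h-w)=G(w)/(h+\hbar-w)$, the second formula at $h+\hbar$ gives $\bC=(h+\hbar)(1-Z(h+\hbar)/Z(h))$. Hence $\Sigma\bC=h-1/\bN$.
\end{proof}

\subsection{Comparison bounds}

\begin{lemma}\label{lem:compare}
The following hold, with constants that do not depend on $m$ or $\alpha$.
\begin{enumerate}
\item $u_m(\bi)\preceq KN_{m+l}$, where $l=\sum_j(i_j-1)$, and $\bW_j(a)\preceq KN_{a+1}$. Both remain true when some $\partial_{j',a'}$ is applied to both sides.
\item $N_0=1$, $N_1=0$, $N_2=\bW_0(1)=\hbar^2\bn\cF$, and $y^mN_{m+2}\preceq K^mN_2$.
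\item $c\,y\bN\preceq\bC\preceq\Sigma\bC\preceq x^{-2}\bN$.
\item $y^{a-1}\partial_{j,a}\bN\preceq K\bn\bN$.
\item $\bN_\alpha\leq K^{\gamma+n+M}(\gamma+n+M)^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All terms of~\eqref{eq:lax} are nonnegative as series in the $p_{j,a}$. Keeping one of them gives $p_{j,1}u_m(i+1)\preceq u_{m+1}(i)$. By~\eqref{eq:initial}, $u_1(1,\dots,a+1,\dots,1)=\bW_j(a)$. These relations can be differentiated.

(b) The first three values follow from~\eqref{eq:initial} and~\eqref{eq:lax}. Let $\mathcal L$ be the operator in~\eqref{eq:lax} for $j=0$. Then $N_{m+2}=(\mathcal L^{m+2}1_{\{1\}})(1)$ is a sum over paths from $1$ to $1$. Keeping the paths that stay above $1$ in between, we get
\[
N_{m+2}\succeq(\mathcal L^m\bW_0)(1)=y\,\sL\,G(\cJ)u_m\succeq y\,\frac{\beta^3}6\Big(\prod_jp_{j,1}\Big)N_{m+3}.
\]

(c) This follows from the definition of $\bC$ and from~\eqref{eq:shift}.

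(d) By (a) and (b), $y^{a-1}\partial_{j,a}\cF\preceq K\bn\cF$. Apply $\Sigma-1$, multiply by $\bN$, and use~\eqref{eq:shift}.

(e) A transitive factorization of genus $g$ defines a map of genus $g$. Its vertices are the sheets and the nontrivial cycles of the factors, and its $E\leq2\gamma+4n$ edges are the incidences. The edges around a sheet follow the order of the factors. Record the first edge at each sheet, the chosen sheets, and for each edge which of the $k+4$ kinds of factor it comes from. The term is then determined by the labels of the unmarked sheets and by the order of the transpositions that come from $e^{\beta w}$. The number of these choices cancels the factorials in the weight.

It remains to see that there are at most $K^EE^{2g}$ rooted maps of genus $g$ with $E$ edges. Such a map is a one-face map with noncrossing chords added in its face. By induction, the Harer--Zagier recurrence~\cite{HZ} gives at most $5^ee^{2g}$ one-face maps with $e$ edges.
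\end{proof}

\subsection{An inequality from the moduli space of curves}

\begin{lemma}\label{lem:psi}
Write $\bW=\bW_0$, and let $a\geq2$ and $n_0\geq1$. Then
\[
\frac{\bW(a+1)}{a+1}+\frac12\sum_{a_1+a_2=a}\big(\bW(a_1)+\hbar^2a_1\partial_{0,a_1}\big)\bW(a_2)\succeq\sum_{a_1+a_2=a}\frac a{a_2}\,W^{n_0}(a_1)\big(\bW(a_2)-\bE(a_2)\big),
\]
where
\[
W^{n_0}(a_1)=\sum_n\Big(\frac{n_0}{n_0+n}\Big)^2\bW(a_1)_{(0,n,0)}\,y^n ,
\]
and $0\preceq\bE(a_2)\preceq\bW(a_2)$ is at most a polynomial in $y$ plus $K\hbar x^{-2}\bN$.
\end{lemma}

\begin{proof}
\emph{The terms as covers.} A term of the product $D$ consists of chosen sheets and a sequence of transpositions. Call a sheet \emph{active} if it is chosen or is moved by one of these transpositions. There are at most $M$ active sheets. The transpositions split them into orbits, which we call blocks, and have a product $\pi$.

The total weight of the terms with given blocks and given $\pi$ is invariant under conjugation. Indeed it is a product over the blocks, and the part of $D$ with a single block of size $n$ is central, by induction on $n$, because $D$ is. We may therefore view $\pi$ as the monodromy over one more branch point, and the blocks as groups of preimages of that point. The weight of a cover is then constant in families. A transitive term gives a cover that becomes connected once each group is glued to a point. Below, components are taken before gluing.

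Let $\bE(a_2)$ collect the terms of $\bW(a_2)$ in which the component of the distinguished cycle has genus zero and degree less than $n_0$. Those in which this component has no active sheet form a polynomial in $y$. In the others, we replace the cycle by $a_2-1$ simple branch points. There are finitely many possibilities for the component, so this changes the weight by a bounded factor, and the component can be located by one of its active sheets. These terms thus add up to at most $K\hbar^2\mm\cF$, which is at most $K\hbar x^{-2}\bN$ by~\eqref{eq:shift}.

\emph{A family of curves.} Consider the covers with profile $(a,1,\dots,1)$ over the branch point $0$ of index $j=0$, and with one additional simple branch point $t$. Let $t$ vary in $\mathbb P^1$ while the other branch points stay fixed, and complete the family by admissible covers~\cite{HMu}. We work on one irreducible component of the family, of weighted degree $b$ over the $t$-line. Let $\xi$ be the ramification point over $0$, and let $X$ be the component of the cover that contains it. If $X$ has genus zero, we also mark one point of $X$ over each of two fixed unbranched points, and we average over these choices.

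The cotangent line of the target at $0$ has degree $1$ on the $t$-line, and it pulls back to the $a$-th power of the cotangent line at $\xi$ (see~\cite{Ionel}). So the latter has degree $b/a$. Now stabilize the marked curve $X$. This lowers the degree by $e$ for each node, of local equation $vv'=s^e$, that cuts off a subcurve of genus zero containing $\xi$ and no other marked point. The resulting degree is nonnegative. In genus zero it vanishes, and in positive genus the class $\psi_1$ is nef on $\overline{\mathcal M}_{g,1}$ by Arakelov's theorem \cite[Chapter 6]{HMo}.

We count some of these nodes at $t=0$. A node there of ramification index $i$ satisfies $(vv')^i=t$, so it contributes $1/i$ for each nearby cover. Write $b=b_1+b_2+b_3$, according to whether the additional transposition misses the $a$-cycle, joins it to a fixed point, or cuts it.

In the first two cases, $\xi$ lies on a rational tail attached by a node of index $a$, respectively $a+1$. In the third case, $\xi$ lies on a rational curve with two nodes, of indices $a_1+a_2=a$. Suppose that the first node cuts off a curve of genus zero with no marked point. Then the second node contributes. If $b_{3,a_2}$ counts these covers, we have shown that
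\[
\frac ba-\frac{b_1}a-\frac{b_2}{a+1}-\sum_{a_2}\frac{b_{3,a_2}}{a_2}\geq0,\qquad\text{that is,}\qquad\frac{b_2}{a+1}+b_3\geq\sum_{a_2}\frac a{a_2}\,b_{3,a_2}.
\]

We sum over all families. There are $a+1$ ways to cut a fixed point from an $(a+1)$-cycle, and $a_1a_2$ ways to join two cycles. So the left side becomes that of the lemma. On the right, we keep only the covers whose $a_1$ side has no active sheet and whose $a_2$ side is not counted by $\bE$. If $X$ has genus zero and the $a_1$ side has degree $n$, both marked points avoid that side with probability at least $(n_0/(n_0+n))^2$.
\end{proof}

\section{Genus zero}\label{s:zero}

\subsection{The function $Y$}

Let $f_m$ be the value of $u_m$ at $\hbar=0$ and $y=1$. Let $R(\bi;h)$, $N(h)$ and $C(h)$ be the values of $u$, $\bN$ and $\bC$ when moreover $x=1/h$. Equation~\eqref{eq:lax} becomes $f_{m+1}=T_jf_m$, with $T_j$ acting on the $j$-th coordinate.

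By~\eqref{eq:initial}, $f_m(\one)=T_j^m(1,1)$ for every $j$. So $h_*$ and $\kappa=1/N$ do not depend on $j$. For $j=0$ we have $\chi_+=w/\kappa$, hence $\kappa=z_0$. With $\Lambda=\prod_j(z_0/z_j)$, we obtain
\begin{equation}\label{eq:planar}
N=1/z_0,\qquad C=h-z_0,\qquad e^{-Y}=e^{\beta h}\Lambda\,N^2,
\end{equation}
where the second formula comes from~\eqref{eq:shift}.

Applying Lemma~\ref{lem:walk}(c) to each coordinate in turn gives the following fact, for arrays $v$ that satisfy its growth condition.
\begin{itemize}
\item[$(\star)$] The difference $\sL v-\Lambda v(\one)$ is a finite linear combination, with coefficients holomorphic in $h$, of sums $\sum_{i_j}e_{j,i_j}((h-T_j)v)(\bi)$ in which the other coordinates are fixed.
\end{itemize}

\begin{proposition}\label{prop:planar}
\begin{enumerate}
\item If $h_*<\infty$, then $Y$ is strictly concave in $\ln z_0$, $Y\leq K+2\ln h-\beta h$, and $Y(h_*)=0$.
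\item If $A>0$, then $Y>0$ exactly on an interval $(h_*,h_1)$. The function $Y^2$ is holomorphic near $h_*$, with a simple zero there, and $T_0'(z_0(h))\asymp Y(h)\asymp\sqrt{h-h_*}$ as $h\downarrow h_*$. The map $h\mapsto hY(h)/S(h)$ is a diffeomorphism from $(h_*,h_1)$ onto $(0,\infty)$.
\item If $Y(h)>0$, there is a continuous function $h(q)$ on $(0,1]$ with $h(1)=h$ and $Y(h(q);q\cdot p)>0$. For every $p$ and every large enough $h$, we have $Y(h;q\cdot p)\to\infty$ as $q\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:walk}(d), each $\ln z_j$ is concave in $\ln z_0$, while $h=T_0(z_0)$ is strictly convex. The upper bound follows from $z_0\leq h$ and $z_0/z_j\geq p_{j,1}$.

We have $(h-T_j)R=f_0$, and $N(h_*)$ is finite. By Lemma~\ref{lem:walk}(b), both $R(\bi;h_*)$ and $f_0(\bi)$ are $O(i_jz_j(h_*)^{i_j})$ in each coordinate. Also $C-e^{\beta h}\sL R$ is entire. By $(\star)$, the function $E=C-e^{\beta h}\Lambda N$ is therefore holomorphic near $h_*$. By~\eqref{eq:planar},
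\begin{equation}\label{eq:cosh}
z_0=\sqrt{e^{\beta h}\Lambda}\;e^{Y/2},\qquad 2\sqrt{e^{\beta h}\Lambda}\,\cosh(Y/2)=h-E .
\end{equation}
By Pringsheim's theorem $N$ is singular at $h_*$, and hence so is $Y$. This forces $Y(h_*)=0$. It also shows that $Y^2$ is holomorphic near $h_*$, with a zero of odd order.

(b) The first claim follows from (a). Since $z_0'\geq1$, concavity gives $Y\geq c(h-h_*)$ near $h_*$. So the zero of $Y^2$ is simple, and~\eqref{eq:cosh} gives the order of $T_0'(z_0)=1/z_0'$.

In the variable $v=\ln z_0$, the derivative $dS/dv=Ye^v(1-\sum_a aW_0(a)e^{-(a+1)v})$ is log-concave, hence so is $S$. The function $\ln h$ has positive first and second derivatives in $v$. Thus $hY/S=d\ln S/d\ln h$ has a negative derivative. Its limits at $h_*$ and $h_1$ are $\infty$ and $0$.

(c) Let a tilde denote quantities computed with $y=q$ instead of $y=1$. Then $Y(h;q\cdot p)=\tilde Y(h)-\ln q$, because passing to $q\cdot p$ only rescales the argument of $\tilde T_1$. Keep $z_0=z_0(h)$ fixed and put $h(q)=\tilde T_0(z_0)\leq h$. Since $\tilde W_j\leq W_j$, each $z_j(h)$ lies on the increasing branch of $\tilde T_j$, and Lemma~\ref{lem:walk}(d) gives $\tilde z_j(h(q))\geq z_j(h)$. So $\tilde Y(h(q))\geq Y(h)$.

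For the last claim, Lemma~\ref{lem:compare}(e) shows that $\tilde h_*$ is bounded for small $q$. For large fixed $h$, the $\tilde z_j(h)$ then have positive finite limits as $q\to0$.
\end{proof}

\subsection{Nonnegative solutions of the linearized equations}

We write $(w*_jf)(i)=\sum_{1\leq a<i}w(a)f(i-a)$, the convolution acting on the $j$-th coordinate.

\begin{proposition}\label{prop:liouville}
Assume $A>0$. Let $\dot f_m(\bi)$ and $\dot W_j(a)$ be nonnegative numbers such that $\sum_m\dot f_m(\one)h^{-m}<\infty$ for some $h<h_1$, and such that
\begin{gather}
\dot f_{m+1}=T_j\dot f_m+\dot W_j*_jf_m\ \text{ for all }j,\qquad \dot f_0(i,1,\dots,1)=0,\qquad\dot W_0=\sL'e^{\beta\cJ}\dot f_0,\label{eq:lin}\\
\frac{\dot W_0(a+1)}{a+1}\geq\sum_{a_1+a_2=a}a_1W_0(a_1)\frac{\dot W_0(a_2)}{a_2}\qquad(a\geq2).\label{eq:renewal}
\end{gather}
Then $\dot W_0(1)=0$.
\end{proposition}

\begin{proof}
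Define $\dot R$, $\dot N$ and $\dot C$ from $\dot f$ in the same way as $R$, $N$ and $C$ are defined from $f$.

The walk $T_0$ goes up by unit steps, so a last-passage decomposition gives $\mathcal G(1,a)=N^a$. Together with $\sL'e^{\beta\cJ}f_m=T_0^mW_0$, this yields
\[
C=\sum_aW_0(a)N^a,\qquad N=1/(h-C)
\]
as series in $1/h$. By~\eqref{eq:lin}, the same argument applies to $(f+\epsilon\dot f,W+\epsilon\dot W)$ over the ring $\mathbb R[\epsilon]/(\epsilon^2)$. Hence
\begin{equation}\label{eq:dotC}
\dot N=N^2\dot C,\qquad\dot C=\frac1{T_0'(z_0)}\sum_a\dot W_0(a)z_0^{-a}.
\end{equation}
All these series have nonnegative coefficients, so the identities hold numerically for $h>h_*$.

Let $h_0<h_1$ be the infimum of the $h>h_*$ at which $\dot N$ converges. For $h>h_0$, the array $\dot R$ is finite and satisfies $(h-T_j)\dot R=\dot f_0+\dot W_j*_jR$. By Lemma~\ref{lem:walk}(b), for every $h'>h_0$, both $\dot f_0$ and $\dot f_1$ are $O(i_jz_j(h')^{i_j})$ in the coordinate $j$. The same bound holds for $\dot W_j(a)\leq\dot f_1(1,\dots,a+1,\dots,1)$. Also $|R(\bi;h)|\leq R(\bi;h_*)$ for $|h|\geq h_*$. By $(\star)$, the function
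\[
\dot C-e^{\beta h}\Lambda\dot N=(1-e^{-Y})\,\dot C
\]
therefore extends holomorphically near $h_0$ if $h_0>h_*$, and is bounded as $h\downarrow h_*$ if $h_0=h_*$.

In the first case $Y(h_0)>0$, so $\dot N$ extends beyond $h_0$. This contradicts Pringsheim's theorem. Hence $h_0=h_*$. Since $T_0'(z_0)\asymp Y$, formula~\eqref{eq:dotC} shows that $\sum_a\dot W_0(a)z^{-a}$ is finite at $z=z_0(h_*)$.

At this point $T_0'(z)=0$, that is, $\sum_aaW_0(a)z^{-a-1}=1$. Multiply~\eqref{eq:renewal} by $z^{-a-1}$ and sum over $a\geq2$. We get
\[
\sum_{a\geq3}\frac{\dot W_0(a)}az^{-a}\geq\sum_{a\geq1}\frac{\dot W_0(a)}az^{-a},
\]
and both sides are finite. So $\dot W_0(1)=0$.
\end{proof}

\section{The upper bound}\label{s:upper}

In this section $A>0$. For a function $\eta\geq0$ of $\alpha=(\gamma,n,M)$, we write $\eta(X)=\sum_\alpha\eta(\alpha)X_\alpha$.

\subsection{The effect of $\Sigma$ on large terms}

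The next proposition extracts a derivation from a sequence of weights. The idea is in the spirit of the Banach algebra method of Chover, Ney and Wainger~\cite{CNW}.

\begin{proposition}\label{prop:derivation}
Let $h\in(h_*,h_1)$ and $\omega(\alpha)=1_{\gamma=0}h^{-M}$. Consider a sequence of functions $\eta\geq0$ with $0<\delta:=\eta(\bN)\to0$. Assume that:
\begin{enumerate}[label=(\roman*)]
\item $\eta(\alpha+\alpha')\leq\omega(\alpha)\eta(\alpha')+\eta(\alpha)\omega(\alpha')+\eta(\alpha)\eta(\alpha')$;
\item for each $\alpha'$, we have $\eta(\alpha+\alpha')\geq(1-o(1))\,\eta(\alpha)\omega(\alpha')$ uniformly in $\alpha$;
\item $\eta(\alpha)=o(\delta)$ for each $\alpha$, and $\eta(\hbar^2\bn\bN)=o(\delta)$.
\end{enumerate}
Then $\eta(\bC)\asymp\delta$ and $\eta(\Sigma\bC)/\eta(\bC)\to e^{Y(h)}$.
\end{proposition}

\begin{proof}
Call $X\succeq0$ \emph{dominated} if $(xy)^lX\preceq K\bN$ for some $l$ and $K$. Then $\omega(X)<\infty$, and by (ii) we eventually have $\eta(X)\leq K(2h)^l\delta$. Let $\dot X$ be the limit of $\eta(X)/\delta$ along a fixed nonprincipal ultrafilter. For dominated series,
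\[
(XX')^{\displaystyle\cdot}=\omega(X)\dot X'+\dot X\omega(X').
\]
The upper bound is (i). For the lower bound, keep the products in which exactly one of the two exponents lies in a given finite set, use (ii) and (iii), and let the set grow.

By Lemma~\ref{lem:compare}, the series $u_m(\bi)$, $u(\bi)$, $\bW_j(a)$, $\bC$ and $\Sigma\bC$ are dominated. Three kinds of series have a zero dot: polynomials; $\hbar$ times a dominated series; and $\hbar^2\partial_{j,a}$ applied to $u_m$, $u$ or $\bW_0$. For the last kind we use Lemma~\ref{lem:compare}(a,d) and (iii).

Put $\dot f_m=\dot u_m$ and $\dot W_j=\dot\bW_j$. Then $\sum_m\dot f_m(\one)h^{-m-1}\leq\dot\bN=1$. Equations~\eqref{eq:initial} and~\eqref{eq:lax} give~\eqref{eq:lin}. Here $e^{\beta\cJ}$ may be treated term by term, because $\eta(u_m(\bi))\leq K^{m+1}\delta$. The remaining part $\hbar y\sL'e^{\beta\cJ}u$ of $\bW_0(a)$ is at most $\hbar x^{1-a}\bC$, so its dot is zero.

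Lemma~\ref{lem:psi} gives, after letting $n_0\to\infty$,
\[
\frac{\dot W_0(a+1)}{a+1}+\sum_{a_1+a_2=a}W_0(a_1)\dot W_0(a_2)\geq\sum_{a_1+a_2=a}\frac a{a_2}W_0(a_1)\dot W_0(a_2),
\]
which is~\eqref{eq:renewal}. By Proposition~\ref{prop:liouville}, $\dot N_2=0$. By Lemma~\ref{lem:compare}(a,b), all the $\dot u_m$ and $\dot\bW_j$ vanish.

Now multiply~\eqref{eq:lax} by $x^{m+2}$, sum over $m$, and take dots. We get $T_j\dot u=h\dot u$ for all $j$. By Lemma~\ref{lem:walk}(b) and $(\star)$, $\sL\dot u=\Lambda$. The difference $u-x^l\cJ^lu$ involves finitely many $u_m$, so $(\cJ^lu)^{\displaystyle\cdot}=h^l\dot u$. Therefore $\dot\bC=e^{\beta h}\Lambda$.

Finally,~\eqref{eq:shift} gives $h=C+N\,(\Sigma\bC)^{\displaystyle\cdot}$, so $(\Sigma\bC)^{\displaystyle\cdot}=z_0^2$. These values do not depend on the ultrafilter, and their ratio is $e^{Y}$ by~\eqref{eq:planar}.
\end{proof}

\subsection{A first factorial bound}

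\begin{proposition}\label{prop:gevrey}
For every $h>h_*$ there are $s>0$ and $q>1$ such that $\sum_\alpha\bN_\alpha q^nh^{-M}s^\gamma/\gamma!<\infty$.
\end{proposition}

\begin{proof}
Let $\theta_\lambda(\alpha)=(\lambda(\lambda\gamma+n+M))^{-\gamma}$. Call $(p,h)$ \emph{tame} if $\sum_\alpha\bN_\alpha h^{-M}\theta_\lambda(\alpha)<\infty$ for some $\lambda\geq1$. We first prove a claim.

\emph{Let $h\in(h_*,h_1)$. If $(q\cdot p,h/q)$ is tame for every $q<1$, then it is tame for some $q>1$.}

Suppose not. For $q>1$ and $V\geq1$, let
\[
\eta(\alpha)=h^{-M}\Big(\theta_\lambda(\alpha)\min\big(q^{n+M},Vq^{-n-M}\big)-1_{\gamma=0}\,q^{-n-M}\Big).
\]
At $V=1$, $\eta(\bN)$ tends to $0$ as $\lambda\to\infty$, by dominated convergence. For large fixed $\lambda$ it is finite and continuous in $V$, and it tends to infinity with $V$. Given a sequence $\delta\to0$, we can therefore choose $q=1+o(\delta)$, then $\lambda\gg1/\delta$, and then $V$, so that $\eta(\bN)=\delta$.

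The first term of $\eta$ is submultiplicative and the second is multiplicative, which gives (i). Increasing $n$ or $M$ by one multiplies $\theta_\lambda$ by at least $e^{-1/\lambda}$, which gives (ii). Each additional factor $\hbar$ divides the first term by at least $\lambda(\lambda+n+M)$. This gives (iii). Since $\Sigma x^M=x^M(1-\hbar x)^{-M}$, it also gives $\eta((\Sigma-1)\bC)=O(1/\lambda)=o(\delta)$. Proposition~\ref{prop:derivation} now says that $Y(h)=0$. This contradiction proves the claim.

To prove the proposition we may assume $h<h_1$. By Lemma~\ref{lem:compare}(e), $(q'\cdot p,h')$ is tame when $q'$ is small and $h'$ is large. By Proposition~\ref{prop:planar}(b,c), such a point $(q',h')$ can be joined to $(1,h)$ by a path along which $Y(h';q'\cdot p)>0$. Tameness is preserved when $q'$ decreases or $h'$ increases. So the points of the path that are interior to the tame set form an open set, which is closed by the claim. Hence $(q\cdot p,h/q)$ is tame for some $q>1$. We conclude with $(\lambda\gamma+n+M)^\gamma\leq\gamma!\,\eps^{-\gamma}e^{\eps(\lambda\gamma+n+M)}$, for small $\eps$.
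\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $\hat S(h)$ be the radius of convergence in $s$ of $\sum_\alpha\bN_\alpha h^{-M}s^\gamma/\gamma!$. It is positive for $h>h_*$, and $\ln\hat S$ is concave in $\ln h$ by H\"older's inequality. If $\hat S$ is infinite at one point, it is infinite everywhere and there is nothing to prove. Otherwise, it is enough to show that $\hat S'(h)\geq Y(h)$ at each $h\in(h_*,h_1)$ where $\hat S$ is differentiable.

Fix $\mu>h\hat S'(h)/\hat S(h)$ and $0<s_-<\hat S(h)<s_+$. If $s_+$ is close enough to $\hat S(h)$, there are $\eps>0$ and $L$ such that
\begin{equation}\label{eq:tails}
\sum_{M>\mu\gamma}\bC_\alpha\,e^{\eps M}h^{-M}\frac{s_+^\gamma}{\gamma!}<\infty,\qquad\sum_{n>L\gamma}n\,\bN_\alpha h^{-M}\frac{s_+^\gamma}{\gamma!}<\infty .
\end{equation}
The first bound follows by comparison with the series at a slightly smaller $h$. The second follows from Proposition~\ref{prop:gevrey}. For an integer $\lambda$ and $V\geq1$, let
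\[
\eta(\alpha)=1_{\gamma\geq1}\,h^{-M}\frac{\lambda!}{(\lambda+\gamma)!}\min\big(s_+^\gamma,Vs_-^\gamma\big).
\]
Note that $(1+\gamma)^{-\lambda}\leq\gamma!\,\lambda!/(\lambda+\gamma)!\leq1$. As before, given $\delta\to0$, we may take $\lambda$ as large as we wish and then choose $V$ so that $\eta(\bN)=\delta$.

Conditions (i) and (ii) are clear. Each additional factor $\hbar$ multiplies $\omega+\eta$ by at most $s_+/(\lambda+\gamma)$. With~\eqref{eq:tails}, this gives $\eta(\hbar^2\bn\bN)=O(1/\lambda)$, so (iii) holds.

The same bound shows that $\Sigma$ multiplies the $(\omega+\eta)$-weight of a monomial by at most
\[
\Big(1-\frac{s_+}{h(\lambda+\gamma)}\Big)^{-M}.
\]
For $M\leq\mu\gamma$, this is at most $e^{s_+\mu/h}+o(1)$. By~\eqref{eq:tails} and dominated convergence, the contribution of the other monomials of $\bC$ to $\eta(\Sigma\bC)$ tends to $0$ as $\lambda\to\infty$, uniformly in $V$. We may thus assume that it is $o(\delta)$.

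Proposition~\ref{prop:derivation} gives $Y(h)\leq s_+\mu/h$. Letting $s_+$ and $\mu$ decrease, we get $Y(h)\leq\hat S'(h)$. Hence $\hat S\geq S$. The bound on $F_g$ follows from $\bN\succeq x^3\hbar^2\bn\cF$, on letting $h\uparrow h_1$. \qed

\section{The lower bound}\label{s:lower}

We assume $A>0$ until Section~\ref{s:end}. To obtain a bound for every large genus, we use upper relaxed limits, as in the theory of viscosity solutions~\cite{BP}. Set $y=1$ and write $\bN_{\gamma,M}=\sum_n\bN_{(\gamma,n,M)}$. Given any sequence $\Gamma\to\infty$, define for $t,m\geq0$
\[
b(t,m)=\limsup_{\Gamma\to\infty,\ (\gamma,M)/\Gamma\to(t,m)}\frac1\Gamma\ln\big(\bN_{\gamma,M}\Gamma^{-\gamma}\big).
\]
This function is upper semicontinuous. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:B}
b(t,m)\leq B(t,m):=\inf_{h_*<h<h_1}\Big(t\ln\frac t{eS(h)}+m\ln h\Big).
\end{equation}
The sequence $f_l(\one)=T_0^l(1,1)$ is supermultiplicative. Also $\bN\succeq cx^2\Sigma\bN$ by Lemma~\ref{lem:compare}(c), so $\bN_{\gamma+1,M+3}\geq cM\bN_{\gamma,M}$. Therefore
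\begin{equation}\label{eq:crude}
b(0,m)=m\ln h_*,\qquad b(t+t',m+3t')\geq b(t,m)+t'\ln(cm).
\end{equation}

\subsection{A differential inequality}

\begin{lemma}\label{lem:touch}
Let $\phi$ be a $C^1$ function such that $b-\phi$ has a finite local maximum at a point $(t,m)$ with $t,m>0$. Assume that $h=e^{\partial_m\phi(t,m)}$ lies in $(h_*,h_1)$, and that
\begin{equation}\label{eq:H}
b(t-t',m)+t'\ln\frac{t'}{eA}<b(t,m)\qquad\text{for }0<t'\leq t.
\end{equation}
Then $m\,e^{-\partial_t\phi(t,m)}\leq hY(h)$.
\end{lemma}

\begin{proof}
Adding a square to $\phi$, we may assume that the maximum is strict. Let $\eta=\Gamma^{-\gamma}e^{-\Gamma\phi(\gamma/\Gamma,M/\Gamma)}$ when $(\gamma,M)/\Gamma$ lies in a small disc around $(t,m)$, and $\eta=0$ elsewhere. Along a subsequence, $\delta=\eta(\bN)$ has exponential rate $(b-\phi)(t,m)$. The terms away from $(t,m)$ are exponentially smaller. So are the terms with $n>L\Gamma$, for large $L$, by Proposition~\ref{prop:gevrey}.

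Define $\dot X$ as before. Multiplying a dominated series by $x$ divides its dot by $h$. Multiplying it by $\Gamma\hbar$ multiplies its dot by $e^{-\partial_t\phi}$. In particular $\eta(\hbar^2\bn\bN)=o(\delta)$.

Let $N_2'$ be the part of $N_2$ with $\gamma\geq1$. We claim that $\eta(N_2'\bN)=o(\delta)$. By~\eqref{eq:lax}, $x^2N_2\bN\preceq\bN$, so only the products with total exponent near $\Gamma(t,m)$ matter. Let $(\gamma_1,M_1)$ be the exponent of the first factor. We take $\eps$ small, then $\eps'$ much smaller, and distinguish three cases.

\emph{First case: $\gamma_1,M_1\leq\eps\Gamma$.} The first factor changes $\eta$ by at most $(K/\Gamma)^{\gamma_1}h'^{-M_1}$, for some $h'>h_*$. By Proposition~\ref{prop:gevrey}, these terms contribute $O(\delta)\sum_{1\leq\gamma_1\leq\eps\Gamma}\gamma_1!(K/\Gamma)^{\gamma_1}=o(\delta)$.

\emph{Second case: $\gamma_1\geq\eps\Gamma$ and $M_1\leq\eps'\Gamma$.} These terms are exponentially smaller than $\delta$, by~\eqref{eq:B}, \eqref{eq:H} and upper semicontinuity.

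\emph{Third case: $M_1\geq\eps'\Gamma$.} Applying $\mm$ to~\eqref{eq:shift} gives $\hbar x\,\bN\cdot\mm^2\cF\preceq\mm\bN$. Since $N_2=\hbar^2\bn\cF$, these terms are at most $(\eps'\Gamma)^{-2}\hbar x^{-1}\bn\mm\bN$. They contribute $O(\delta/\Gamma)$.

This proves the claim. By Lemma~\ref{lem:compare}, it follows that $\dot u_l=0$ for all $l$, and that $(\bW_j(a)u)^{\displaystyle\cdot}=W_j(a)\dot u$. As in Proposition~\ref{prop:derivation}, we get $T_j\dot u=h\dot u$ and $\sL\dot u=\Lambda$. By Fatou's lemma,
\[
\dot\bC\geq e^{\beta h}\Lambda,\qquad(\Sigma\bC)^{\displaystyle\cdot}\geq\exp\big(me^{-\partial_t\phi}/h\big)\,\dot\bC,\qquad h\geq C+N\,(\Sigma\bC)^{\displaystyle\cdot},
\]
where the last inequality comes from~\eqref{eq:shift}. The lemma follows from~\eqref{eq:planar}.
\end{proof}

\subsection{Integrating the inequality}

\begin{lemma}\label{lem:curve}
We have $b(A,0)\geq-A$.
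\end{lemma}

\begin{proof}
We show that $b=B$ on the curve $(t,m)=(S(h),hY(h))$, $h_*<h<h_1$. On this curve $B=m\ln h-t$, by Proposition~\ref{prop:planar}(b). The lemma then follows by upper semicontinuity, as $h\uparrow h_1$.

\paragraph*{First step: there are arbitrarily small $t$ and $m$ with $b(t,m)>m\ln h_*$.}
Let $h=h_*+s$ with $s$ small, and let $\Theta(t)=\max_m(b(t,m)-m\ln h)$. This function is upper semicontinuous, and $\Theta(0)=0$. Taking $m=3t+t/s$ and using~\eqref{eq:crude}, we get $\Theta(t)\geq t\ln(t/Ks)$.

Let $m$ attain the maximum for some $t>0$. Apply~\eqref{eq:B} at the point $h'$ with $S(h')=Ks$. Since $h'-h_*\asymp s^{2/3}$, we get $m\geq cts^{-2/3}$. By~\eqref{eq:crude} and maximality,
\[
b(t-t',m)+t'\ln(cm)\leq b(t,m+3t')\leq b(t,m)+3t'\ln h,
\]
so~\eqref{eq:H} holds for small $s$. By Lemma~\ref{lem:touch}, if $\Theta-\zeta$ has a local maximum at $t>0$, then $\zeta'(t)\geq\ln(m/hY(h))\geq\ln(cts^{-7/6})$.

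Take $\zeta$ with $\zeta(0)=0$ and with derivative strictly below this last bound. We choose $\zeta'$ low enough on a short initial interval for $\Theta-\zeta$ to be positive somewhere there, and close to the bound afterwards. The maximum of $\Theta-\zeta$ on $[0,t]$ is positive and is not interior, so it is attained at $t$. Hence $\Theta(t)\geq t\ln(cts^{-7/6})-t$.

This is positive at $t=K's^{7/6}$, for a large constant $K'$. For a maximizing $m$ we then have $b(t,m)>m\ln h_*$. Moreover~\eqref{eq:B} at $h_*+s/2$ gives $m=O(s^{1/6}\ln(1/s))$.

\paragraph*{Second step: $b=B$ on the beginning of the curve.}
For small $m$, let $h(m)$ be the solution of $hY(h)=m$ near $h_*$, and let
\[
\Xi(m)=\max_{0\leq t\leq A}b(t,m)-m\ln h_* .
\]
Then $\Xi(0)=0$, and $\Xi$ is positive at arbitrarily small points. If $\Xi(m)>0$, a maximizing $t$ lies in $(0,A)$ by~\eqref{eq:B}, and it satisfies~\eqref{eq:H}. By Lemma~\ref{lem:touch}, if $\zeta(0)=0$ and $0<\zeta'(m)<\ln(h(m)/h_*)$, then $\Xi-\zeta$ has no positive interior maximum. Arguing as in the first step, we obtain
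\[
\Xi(m)\geq\int_0^m\ln\frac{h(m')}{h_*}\,dm'=m\ln\frac{h(m)}{h_*}-S(h(m)).
\]
On the other hand, $b(S(h'),m)\leq m\ln h'-S(h')$ for all $h'\in[h_*,h_1]$. For small $m$, the right side has its unique maximum at $h'=h(m)$. So equality holds at that point.

\paragraph*{Third step: the rest of the curve.}
By Proposition~\ref{prop:planar}(b), $B$ is smooth on the open quadrant, with $\nabla B=(\ln(t/S(h)),\ln h)$, where $hY(h)/S(h)=m/t$. Put
\[
\mathcal H(m,\pi_1,\pi_2)=\pi_1+\ln\big(e^{\pi_2}Y(e^{\pi_2})/m\big).
\]
Then $\mathcal H(m,\nabla B)=0$, and the conclusion of Lemma~\ref{lem:touch} is $\mathcal H(m,\nabla\phi)\geq0$. Our curve, parametrized by $t$, is an integral curve of the vector field $\mathcal V=\nabla_\pi\mathcal H(m,\nabla B)$.

Let $\mathcal E=\{b=B\}$, a closed subset of the open quadrant. By Bony's theorem~\cite{Bony,Red}, $\mathcal E$ is invariant under the forward flow of $\mathcal V$, provided that $\mathcal V(P)\cdot(P-O)\geq0$ whenever a closed disc with center $O$ meets $\mathcal E$ only at a boundary point $P$.

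To check this condition, let $\phi=B+\eps|\cdot-O|^2$, and let $P_\eps=(t,m)$ maximize $b-\phi$ on a small closed disc around $P$. Then $P_\eps\to P$ and $(B-b)(P_\eps)\to0$ as $\eps\to0$. Condition~\eqref{eq:H} holds at $P_\eps$. For $t'$ below a fixed threshold it follows from maximality, because $\ln t'\to-\infty$. For the other $t'$, it follows from
\[
B(t-t',m)+t'\ln\frac{t'}{eA}\leq B(t,m)-t'\ln\frac A{S(h)} .
\]
Hence $\mathcal H(m,\nabla B+2\eps(P_\eps-O))\geq0$. Divide by $\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Take any sequence $g\to\infty$, fix a small $\eps>0$, and let $\Gamma=2(1-\eps)g/A$. By Lemma~\ref{lem:curve}, along a subsequence there are $\gamma\sim A\Gamma$ and $M=o(\Gamma)$ with $\bN_{\gamma,M}\geq\gamma!\,A^{-\gamma}e^{-o(g)}$. For large $L$, the terms with $n+M>L\Gamma$ are negligible.

We first remove the variable $x$. By~\eqref{eq:shift} and Lemma~\ref{lem:compare}(b),
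\[
\hbar x\,\mm\cF\preceq\frac\bN x-1\preceq\sum_{l\geq0}x^{l+2}(K/y)^l\,\hbar^2\bn\cF .
\]
Let $a(\gamma,M)=\sum_{n\leq L\Gamma-M}\cF_{(\gamma,n,M)}$. We get $\bN_{\gamma,M}\leq2L\Gamma\sum_lK^la(\gamma-2,M-3-l)$, and
\[
a(\gamma',M')\leq L\Gamma\sum_lK^la(\gamma'-1,M'-1-l)\qquad\text{for }M'\geq1 .
\]
Iterating, we find $\bN_{\gamma,M}\leq e^{o(g)}(L\Gamma)^ia(\gamma-i,0)$ for some $i\leq M$. So there is a genus $g'\sim(1-\eps)g$ for which the covers of degree at most $L\Gamma$ contribute at least $(2g')!\,A^{-2g'}e^{-o(g)}$ to $F_{g'}$.

We now add the missing genus $\Delta=g-g'$. By Cayley's formula, $\mathfrak S_\Delta$ has at least $\Delta^{\Delta-2}(\Delta-1)!\binom\Delta2^\Delta$ transitive sequences of $2\Delta-1$ transpositions. By the Cauchy--Schwarz inequality, at least $c^\Delta\Delta^{7\Delta}$ pairs of them have the same product. Hence the simply branched covers of degree $\Delta$ and genus $\Delta$ have total weight at least $(c\Delta)^{2\Delta}$.

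Join such a cover to one of genus $g'$, by appending two equal transpositions that link them. The result has genus $g$, and the operation loses only a factor polynomial in $g$. Therefore
\[
F_g\geq(2g)!\,A^{-2g}\exp\big(-K\eps\ln(1/\eps)\,g-o(g)\big)
\]
along the subsequence. Since the sequence and $\eps$ were arbitrary, the proposition follows. \qed

\subsection{Proofs of Theorems~\ref{thm:series} and~\ref{thm:main}}\label{s:end}

\begin{lemma}\label{lem:domain}
The set $\cD=\{p:A(p)>0\}$ is open, and $A$ is analytic on it. If $p\notin\cD$, there is $q_c\in(0,1]$ such that $q\cdot p\in\cD$ for $q<q_c$, $q_c\cdot p\notin\cD$, and $A(q\cdot p)\to0$ as $q\uparrow q_c$.
\end{lemma}

\begin{proof}
Let $p\in\cD$ and $h>h_*$. By Proposition~\ref{prop:gevrey}, $N(h)$ still converges at some $y=q>1$. A term of genus zero and degree $n$ has degree $O(n)$ in the weights. So for $p'$ in a complex neighborhood of $p$, the series of genus zero are dominated by their values at $(p,y=q)$. Thus $T_j(w;p')$ is holomorphic for $|w|>z_j(h)$, we have $f_0(\bi;p')=O(i_jz_j(h)^{i_j})$ uniformly, and $h_*(p')\leq h$ for real $p'$.

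Since $h>h_*$ is arbitrary, the functions $\Lambda$ and $E$ in~\eqref{eq:cosh} are jointly holomorphic near $(h_*,p)$, and $Y$ is jointly analytic for $h>h_*$. The function $h_*=\sup_mf_m(\one)^{1/m}$ is lower semicontinuous, hence continuous at $p$. It follows that $\cD$ is open. Now $h_*$ is a simple zero of $Y^2$, and $h_1$ is a simple zero of $Y$ by concavity. Both therefore depend analytically on $p$, and so does $A$.

Let $p\notin\cD$, and let $q_c=\inf\{q:q\cdot p\notin\cD\}$. It is positive by Proposition~\ref{prop:planar}(c), and $q_c\cdot p\notin\cD$. By Proposition~\ref{prop:planar}(a), $h_1$ and $\max Y$ stay bounded as $q\uparrow q_c$. By monotone convergence, $h_*$ and the $z_j(h)$ converge to their values at $q_c$. Hence $A(q\cdot p)\to A(q_c\cdot p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
For $p\in\cD$, combine Propositions~\ref{prop:upper} and~\ref{prop:lower}. For $p\notin\cD$, use $F_g(p)\geq F_g(q\cdot p)$ and let $q\uparrow q_c$.
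\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_{j,a}$ be the number of parts of $\mu^j$ equal to $a$. The vector $(r,(m_{j,a}))/(2g-2)$ lies in the set $\mathcal P$ of nonnegative vectors $\xi=(\rho,(\xi_{j,a}))$ such that, for some $\nu>0$,
\[
\sum_aa\,\xi_{j,a}=\nu\quad(1\leq j\leq k),\qquad\sum_{j,a}\xi_{j,a}=\rho-1+(k-2)\nu .
\]
Write $p^\xi=\beta^\rho\prod p_{j,a}^{\xi_{j,a}}$ and $\varphi(\xi)=-\ln\sup_{p\in\cD}A(p)p^\xi$. The infimum in the theorem is $e^{(2g-2)\varphi(\xi)}$.

\emph{The function $\varphi$ is finite and continuous on $\mathcal P$.} Let $h\in(h_*,h_1)$. By Lemma~\ref{lem:walk}(a), $p_{j,a}\leq z_0z_j^{-a}$. Since $z_0\leq h$,
\[
p^\xi\leq(\beta z_0)^\rho z_0^{-1}e^{-\nu Y-\nu\beta h}\leq K_\xi\,z_0^{-1}e^{-\nu Y},
\]
where $K_\xi$ does not depend on $p$. So $Y\leq\nu^{-1}\ln(K_\xi p^{-\xi}/z_0)$. Integrating, with $z_0'\geq1$, gives $A\leq K_\xi p^{-\xi}/\nu$. Thus $\varphi$ is finite. It is concave and upper semicontinuous, and $\mathcal P$ is locally a polyhedron, so $\varphi$ is continuous \cite[Theorem 10.2]{Rock}.

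By compactness, it is enough to treat a sequence $(g,\bmu)$ whose vectors converge to some $\xi\in\mathcal P$. The upper bound follows from $H_g(\bmu)\beta^rp_{\bmu}\leq F_g(p)$ and Theorem~\ref{thm:series}.

\emph{The lower bound for nearby profiles.} By Theorem~\ref{thm:series}, $-\ln A$ is convex in $\ln p$. By Lemma~\ref{lem:domain}, it is smooth on its open domain, and it tends to $+\infty$ along a segment ending at any given boundary point. It is therefore lower semicontinuous and steep \cite[Theorem 7.5]{Rock}. So the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies to the vector of a random cover of genus $g$, chosen proportionally to a fixed weight in $\cD$. There are only polynomially many profiles of degree $O(g)$. Hence for each $\xi'\in\mathcal P$ there are profiles $\bmu'$, with vectors tending to $\xi'$, such that
\[
H_g(\bmu')\geq(2g)!\,e^{2g\varphi(\xi')-o(g)} .
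\]

\emph{Reaching the exact profiles.} By assumption, $\rho>0$ and $\xi_{j,1}>0$ for all $j$. So we can choose $\xi'$ within $\eps'$ of $\xi$, with $\nu'<\nu$ and $\xi'_{j,a}>\xi_{j,a}$ for all $a\geq2$. We pass from $\bmu'$ to $\bmu$ by $O(\eps'g)$ moves of two kinds, both of which preserve the genus.

The first move replaces a part $a\geq2$ by the parts $a-1$ and $1$. Write $\sigma_j=\sigma_j'\tau$, and move $\tau$ to the end of the factorization by conjugating it. This shows that the move multiplies $H_g$ by at least $m_{j,a}/(r+1)$.

The second move adds a sheet fixed by all the $\sigma_j$. Choose its label $s$, an old sheet $s'$, and two of the $r+2$ positions. Put $(s\,s')$ in the first position, and in the second the conjugate that restores the product. The new factorization and $s$ determine the old factorization and all these choices. So this move multiplies $H_g$ by at least $n/(2n+2)\geq1/4$.

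We make the moves of the first kind by decreasing values of $a$. If $i$ of them are made for a given pair $(j,a)$, they contribute a factor at least $i!/(Kg)^i$. Therefore $H_g(\bmu)\geq H_g(\bmu')e^{-K\eps'\ln(1/\eps')g}$. Let $\eps'\to0$ and use the continuity of $\varphi$.
\end{proof}

\end{document}
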